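\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\HM}{\mathbb H}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\NM}{\mathbb N}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\fin}{\hfill$\Box$\smallskip}

\newtheorem{ath}{Theorem}[section]
\newtheorem{elem}[ath]{Lemma}

\begin{document}

\title{Spinors up to sign and holonomy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moroianu and Semmelmann which
describes spin structures with parallel spinors in terms of the Riemannian
holonomy group. A spinor defined up to sign makes sense on every oriented
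Riemannian manifold, and its graph is a spin structure. This gives existence
and uniqueness at once. The list of holonomy groups in the irreducible case,
usually quoted from Wang, is derived directly from Berger's theorem. We find
that two rows of the printed list have to be adjusted, and we give examples
showing this.
\end{abstract}

\section{Introduction}

This note is about the following question, which was answered by Moroianu and
Semmelmann in \cite{ms}:

(Q) Which spin structures on an oriented Riemannian manifold $M$ carry a
non--zero parallel spinor?

They correspond to those lifts of $\Hol(M)$ to $\Spin_n$ which fix a non--zero
spinor. For irreducible $M$, the main theorem of \cite{ms} (Theorem 4.2 there)
says that such a spin structure exists exactly when $\Hol(M)$ belongs to a list
due to Wang \cite{wa2}.

The proof in \cite{ms} enlarges the holonomy bundle along a lift, and compares
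different enlargements by a separate argument. Most of the work, however, lies
in the list, which is quoted. It is obtained by classifying the possible full
holonomy groups of irreducible Ricci--flat manifolds (see also McInnes
\cite{mc}), and then examining each of them for lifts and fixed spinors.

We avoid the lifts by starting from the spinor. The group $\SO_n$ does not act
on the spin module $\Sigma_n$, but it does act on $\Sigma_n/\pm1$. So one can
ask instead:

(Q$'$) Does $\Hol(M)$ fix a non--zero spinor up to sign?

A spinor up to sign comes with a tautological double cover, given by the choice
of the sign. This cover is the required spin structure, and there are no others
(Lemma \ref{graph}). This one lemma takes the place of Lemmas 3.1 and 4.1 of
\cite{ms} and of the appeal to Theorem 4.3 there. Moreover, (Q$'$) is easy to
decide (Theorem \ref{list}). For restricted holonomy $\SU_m$ it concerns
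$2\times2$ matrices, and for $\Sp_m$ it comes down to placing $m$ points
symmetrically on a sphere. We need no previous classification of disconnected
holonomy groups and no character sums. The only deep result we use is the
Berger--Simons theorem.

The outcome is Theorem \ref{main}, which assumes neither compactness nor
completeness. Our list agrees with Table 1 of \cite{ms} except for the
arithmetic conditions in two rows. In Section 5 we show that the theorem is
false if those rows are read literally.

Several of the ideas are borrowed. That a group fixing a spinor embeds in
$\SO_n$ is Wang's observation (see \cite[Lemma 3.1]{ms}), and the spinors fixed
by the connected holonomy groups were found in \cite{hi,wa1}. The use of the
normalizer of the restricted holonomy group comes from \cite{mc,wa2}, which we
know through the account in \cite{ms}. That a spinor up to sign determines a
spin structure is familiar for $G_2$--structures. For real spinors on manifolds
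already assumed to be spin, it is part of the theory of spinor squares of
Cort\'es, Lazaroiu and Shahbazi \cite{cls,sh}. The description of invariant
binary forms by their zeros is Klein's \cite{kl}.

\section{Preliminaries}

Let $M$ be a connected oriented Riemannian manifold of dimension $n\ge2$, let
$P$ be its bundle of oriented orthonormal frames, and fix $u_0\in P$. The
holonomy group $\Hol(M)\subset\SO_n$ and its normal subgroup $\Hol_0(M)$, the
restricted holonomy group, are taken at $u_0$. We call $M$ {\it irreducible} if
$\Hol_0(M)$ acts irreducibly on $\RM^n$, which is the sense in which the word is
used in \cite{ms}.

Let a Lie group $K$ act on a manifold $F$. An equivariant map to $F$ from a
principal $K$--bundle with connection over $M$ is {\it parallel} if it is
constant along horizontal curves. The {\it holonomy principle} says that
evaluation at a base point is a bijection from the parallel maps onto the
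points of $F$ fixed by the holonomy group at that point.

Write $\pi:\Spin_n\to\SO_n$ for the double cover. A spin structure is a
principal $\Spin_n$--bundle $Q$ with an equivariant double cover
$\theta:Q\to P$, and an equivalence is a principal bundle isomorphism covering
the identity of $P$. Spinor fields are equivariant maps from $Q$ to the complex
spin module $\Sigma_n$. The horizontal curves of $Q$ are the lifts of those of
$P$. The two points over $u_0$ differ by the central element $-1$, so they have
the same holonomy group $L(Q)\subset\Spin_n$. This group depends only on the
equivalence class of $Q$, and $\pi(L(Q))=\Hol(M)$.

\begin{elem}\label{berger}
If $M$ is irreducible and has a spin structure with a non--zero parallel
spinor, then $\Hol_0(M)$ is conjugate in $\OO_n$ to one of
\begin{equation}\label{b}
\SO_n,\quad \U_m,\quad \SU_m\ (m\ge3),\quad \Sp_m,\quad \Sp_m\cdot\Sp_1,
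\quad G_2,\quad \Spin_7 .
\end{equation}
\end{elem}

{\sc Proof.} The Berger--Simons theorem \cite[Ch.~10]{be} gives this conclusion
for every irreducible manifold which is not locally symmetric. A parallel spinor
$\psi\ne0$ forces $\mathrm{Ric}=0$, since $\mathrm{Ric}(X)\cdot\psi$ is a
multiple of $\sum_je_j\cdot R(X,e_j)\psi=0$ (\cite{hi}). If $M$ were locally
symmetric it would therefore be flat, and so not irreducible.
\fin

We shall use the following textbook facts (see \cite{lm,ha} for (a)--(c) and
\cite{fh} for (d)).
\begin{itemize}
\item[(a)] For even $k$, the involution of $\RM^n$ which reverses
$e_1,\dots,e_k$ and fixes the other basis vectors has the preimages
$\pm e_1\cdots e_k$ in $\Spin_n$. Their square is $(-1)^{k/2}$.
\item[(b)] One can identify $\Sigma_{2m}$ with $\Lambda^*\CM^m$ so that the two
preimages of $A\in\U_m$ act by $\delta^{-1}\Lambda^*A$, where $\delta^2=\det A$.
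\item[(c)] The spinors annihilated by the Lie algebra of $G_2\subset\SO_7$, or
of $\Spin_7\subset\SO_8$, form a line. The group is the image under $\pi$ of
the stabilizer of any generator of this line.
\item[(d)] The $\SU_m$--invariants in $\Lambda^*\CM^m$ are
$\Lambda^0\oplus\Lambda^m$. The $\Sp_m$--invariants in $\Lambda^*\CM^{2m}$ have
the basis $1,\sigma,\dots,\sigma^m$, where $\sigma$ is the symplectic element.
\item[(e)] Up to conjugacy, a proper closed subgroup of $\SO_3$ either lies in
the stabilizer $\OO_2$ of an axis, or is one of the rotation groups
$T\simeq A_4$, $O\simeq S_4$, $I\simeq A_5$ of the regular solids.
\end{itemize}

\section{Groups fixing a spinor up to sign}

Since $-1\in\Spin_n$ acts as $-\mathrm{Id}$, the group $\SO_n$ acts on the
manifold
$$\mathcal S_n:=(\Sigma_n\setminus\{0\})/\pm1 .$$
A subgroup $G\subset\SO_n$ fixes the point $\pm\xi$ when $a\xi=\pm\xi$ for all
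$a\in\pi^{-1}(G)$. Whether $G$ has a fixed point depends only on its conjugacy
class in $\OO_n$, because the Pin group acts on $\Sigma_n$.

A {\it lift} of $G$ is a subgroup of $\Spin_n$ which $\pi$ maps bijectively onto
$G$. If $G$ fixes $\pm\xi$, exactly one of the two preimages of each element of
$G$ fixes $\xi$. Hence
$$L_\xi:=\{a\in\pi^{-1}(G)\ |\ a\xi=\xi\}$$
is a lift. Conversely, we have at once:

\begin{elem}\label{sign}
If a subgroup $L\subset\Spin_n$ fixes $\xi\neq0$ and $\pi(L)=G$, then $G$ fixes
$\pm\xi$ and $L=L_\xi$.
\end{elem}

In the table below, $\ZM_2$ is generated by complex conjugation, $\ZM_d$ and
$\Gamma\ni-1$ are subgroups of $\Sp_1$, and $\Gb:=\Gamma/\pm1\subset\SO_3$. We
write $\NM=\{0,1,2,\dots\}$.

\begin{ath}\label{list}
Every group $G$ in Table 1 fixes a point of $\mathcal S_n$. Conversely, if a
subgroup $G\subset\SO_n$ fixes a point of $\mathcal S_n$ and has a normal
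subgroup $G_0$ from the list {\rm(\ref{b})}, then $G$ is conjugate in $\OO_n$ to
a group in Table 1.
\end{ath}

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
$G_0$ & $n$ & $G$ & conditions\\ \hline\hline
$\SU_m$, $m\ge3$ & $2m$ & $\SU_m$ & \\ \cline{3-4}
 & & $\SU_m\rtimes\ZM_2$ & $m\equiv0\ (4)$\\ \hline
$\Sp_m$, $m\ge1$ & $4m$ & $\Sp_m$ & \\ \cline{3-4}
 & & $\Sp_m\times\ZM_d$ & $m$ and $d$ odd, $1<d\le m$\\ \cline{3-4}
 & & $\Sp_m\cdot\Gamma$ & $\Gb\subset\OO_2$, $m$ even\\ \cline{4-4}
 & & & $\Gb=T$ or $O$, $m\in6\NM+8\NM$\\ \cline{4-4}
 & & & $\Gb=I$, $m\in12\NM+20\NM+30\NM$\\ \hline
$\Spin_7$ & 8 & $\Spin_7$ & \\ \hline
$G_2$ & 7 & $G_2$ & \\ \hline
\end{tabular}

\medskip Table 1.
\end{center}

{\sc Proof.} For each $G_0$ we find all groups $G$ which contain it as a normal
subgroup and have a fixed point. Let $V\subset\Sigma_n$ be the subspace
annihilated by the Lie algebra of $G_0$. It is preserved by $\pi^{-1}(G)$. If
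$G$ fixes $\pm\xi$, then $\xi\in V$, because $G_0$ is connected.

{\bf 1. $G_0=\SO_n$ or $\U_m$.} These groups contain the involution of (a) with
$k=2$. Its preimages have square $-1$, so they have no eigenvalue $\pm1$, and
there is no fixed point.

{\bf 2. $G_0=G_2$ or $\Spin_7$.} By (c), $G_0$ is the full stabilizer in
$\SO_n$ of $\pm\xi$, for every non--zero $\xi\in V$. So $G$ has a fixed point
exactly when $G=G_0$.

{\bf 3. $G_0=\SU_m$, $m\ge3$.} The group $G$ acts by automorphisms on the
commutant $\CM$ of $G_0$, so its elements are linear or antilinear. By (b) and
(d), $V=\Lambda^0\oplus\Lambda^m$, and a preimage of $A\in\U_m$ acts on $V$ by
$\mathrm{diag}(\delta^{-1},\delta)$. This matrix has an eigenvalue $\pm1$
exactly when $\det A=1$. Thus $\SU_m$ has fixed points, and any $G$ with a fixed
point satisfies $G\cap\U_m=\SU_m$.

Suppose that such a $G$ also contains an antilinear element $Ac$, where
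$A\in\U_m$ and $c$ is complex conjugation. Conjugating by a unit scalar
$\lambda$ replaces $A$ by $\lambda^2A$. So we may assume $\det A=1$, and then
$G=\SU_m\rtimes\{1,c\}$. This group lies in $\SO_{2m}$ exactly when $m$ is even.
By (a), a preimage of $c$ then has square $(-1)^{m/2}$, so it has an eigenvalue
$\pm1$ on $V$ exactly when $4$ divides $m$.

{\bf 4. $G_0=\Sp_m$ or $\Sp_m\cdot\Sp_1$.} Let $(A,q)\in\Sp_m\times\Sp_1$ act on
$\HM^m$ by $x\mapsto Axq^{-1}$, and take first $G_0=\Sp_m$. The commutant of
$G_0$ is $\HM$, whose automorphisms are all inner. Hence $G=\Sp_m\cdot\Gamma$
for a subgroup $\Gamma\subset\Sp_1$ containing $-1$.

The action of the simply connected group $\Sp_m\times\Sp_1$ lifts to
$\Spin_{4m}$, so $\Sp_1$ acts on $V$. Identify $\HM^m$ with $\CM^{2m}$ so that
the circle $\U_1\subset\Sp_1$ acts by scalars. By (b) and (d), $V$ has the basis
$1,\sigma,\dots,\sigma^m$, and $e^{it}$ multiplies $\sigma^k$ by
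$e^{i(2k-m)t}$. These weights show that
\begin{center}
{\it $V$ is the irreducible $\Sp_1$--module of binary forms of degree $m$.}
\end{center}
Moreover, $G$ fixes $\pm\xi$ exactly when $\gamma\xi=\pm\xi$ for all
$\gamma\in\Gamma$. As $V$ is irreducible of dimension at least 2, the closure of
$\Gamma$ is then a proper subgroup of $\Sp_1$. In particular
$\Sp_m\cdot\Sp_1$ has no fixed point, which disposes of the second choice of
$G_0$.

{\it Let $m$ be odd.} Then $-1\in\Sp_1$ acts on $V$ as $-\mathrm{Id}$. The
stabilizer of $\xi\ne0$ in $\Sp_1$ is thus a closed subgroup which misses the
only involution. It contains no circle, so it is finite of odd order, and it is
cyclic by (e). If $G$ fixes $\pm\xi$, it follows that
$\Gamma=\{\pm1\}\times\ZM_d$, where $d$ is odd and $\ZM_d$ fixes $\xi$. So
$G=\Sp_m\times\ZM_d$, and we may assume $\ZM_d\subset\U_1$. Now $\ZM_d$ fixes a
non--zero vector exactly when $d$ divides one of the odd weights
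$m,m-2,\dots,-m$, that is, when $d\le m$.

{\it Let $m$ be even.} Then $\SO_3$ acts on $V$, and by (e) we only have to
examine the subgroups of $\OO_2$ and the groups $T,O,I$. The whole of $\OO_2$
fixes the form $(xy)^{m/2}$ up to sign.

The one--dimensional characters of $O$ and $I$ take values in $\{\pm1\}$. So
these groups fix $\pm\xi$ exactly when they preserve the line $\CM\xi$. Such a
line amounts to the set of zeros of $\xi$, which is an arbitrary collection of
$m$ points of $\CM P^1=S^2$, counted with multiplicity. Hence a fixed point
exists exactly when $m$ is a sum of sizes of orbits in $S^2$, with repetitions
allowed. These sizes are $6,8,12,24$ for $O$, and $12,20,30,60$ for $I$.

Finally, $T$ has index two in $O$, so it has a fixed point whenever $O$ does.
Conversely, if $T$ fixes $\pm\xi$, then it fixes $\xi$, as $T$ has no subgroup of
index two. The group $O/T\simeq\ZM_2$ then acts on $V^T\ne0$, and any
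eigenvector gives a fixed point of $O$.
\fin

\section{Spin structures induced by spinors up to sign}

We now return to the manifold $M$. Parallel maps $s:P\to\mathcal S_n$ are
defined whether or not $M$ is spin. To such a map we associate its graph
$$Q_s:=\{(u,\eta)\in P\times\Sigma_n\ |\ s(u)=\pm\eta\},
\qquad (u,\eta)\,a:=(u\,\pi(a),\,a^{-1}\eta)\quad(a\in\Spin_n).$$

\begin{elem}\label{graph}
The graph $Q_s$ is a spin structure, and $(u,\eta)\mapsto\eta$ is a parallel
spinor on it. Conversely, a non--zero parallel spinor $\psi$ on a spin structure
$\theta:Q\to P$ defines a parallel map $s$ by $s\circ\theta=\pm\psi$, and
$(\theta,\psi):Q\to Q_s$ is an equivalence.
\end{elem}

{\sc Proof.} The projection $Q_s\to P$ is the pull--back by $s$ of the double
cover $\Sigma_n\setminus\{0\}\to\mathcal S_n$. It is equivariant, and $-1$
exchanges its two sheets, so $Q_s$ is a spin structure. Along a horizontal curve
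$\pm\eta$ is constant, hence so is $\eta$, by continuity.

Conversely, $\psi$ vanishes nowhere and takes opposite values at the two points
of each fibre of $\theta$. So $s$ is well defined, equivariant and parallel. The
map $(\theta,\psi)$ is equivariant and covers the identity of $P$, so it is an
equivalence.
\fin

\begin{ath}\label{main}
Let $M$ be a connected oriented Riemannian manifold.
\begin{itemize}
\item[\rm(i)] The map $Q\mapsto L(Q)$ is a bijection from the equivalence
classes of spin structures carrying a non--zero parallel spinor onto the lifts
of $\Hol(M)$ which fix a non--zero vector of $\Sigma_n$. In particular, such a
spin structure exists if and only if $\Hol(M)$ fixes a point of $\mathcal S_n$.
\item[\rm(ii)] If $M$ is irreducible, such a spin structure exists if and only
if $\Hol(M)$ is conjugate in $\OO_n$ to a group in Table 1.
\end{itemize}
\end{ath}

{\sc Proof.} (i) If $Q$ carries a parallel spinor with value $\xi\ne0$ at a
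point over $u_0$, then $L(Q)$ fixes $\xi$. By Lemma \ref{sign}, $L(Q)$ is the
lift $L_\xi$ of $\Hol(M)$.

Now let $L$ be any lift fixing some $\xi\ne0$. Then $L=L_\xi$ and $\Hol(M)$
fixes $\pm\xi$, so there is a unique parallel map $s$ with $s(u_0)=\pm\xi$. The
parallel spinor of $Q_s$ takes the value $\xi$ at $(u_0,\xi)$, whence
$L(Q_s)=L$. If $Q$ is another spin structure with $L(Q)=L$, then $\xi$ extends
to a parallel spinor on $Q$. The associated map $P\to\mathcal S_n$ agrees with
$s$ at $u_0$, hence everywhere. By Lemma \ref{graph}, $Q$ is equivalent to
$Q_s$.

(ii) Combine (i) with Lemma \ref{berger} and Theorem \ref{list}, taking
$G=\Hol(M)$ and $G_0=\Hol_0(M)$.
\fin

{\bf Remark.} The number $N$ of independent parallel spinors on $Q$ is the
dimension of the subspace of $V$ fixed by $L(Q)$, so it can be read off from
Section 3. We get $N=1$ for $G_2$ and $\Spin_7$, $N=2$ for $\SU_m$, and $N=m+1$
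for $\Sp_m$. For $\Sp_m\times\ZM_d$ with $d$ odd, $N$ is the number of weights
$m,m-2,\dots,-m$ divisible by $d$. This equals $(m+1)/d$ when $d$ divides $m+1$.
For $\SU_m\rtimes\ZM_2$, a preimage of $c$ exchanges $\Lambda^0$ and
$\Lambda^m$, because $c$ inverts the scalars. Both signs therefore occur as
eigenvalues, and we recover the two spin structures with $N=1$ found in
\cite{ms}.

\section{Examples and further remarks}

To compare our table with Table 1 of \cite{ms}, we realize the groups
$\Sp_m\cdot\Gamma$, for $m\ge2$ and $\Gamma$ finite, by the cone construction of
\cite[Section 5]{ms}. Nothing in this section is needed for Theorem \ref{main}.

The space $X=\SU_{m+1}/\mathrm S(\U_{m-1}\times\U_1)$ is a compact simply
connected 3--Sasakian manifold of dimension $4m-1$. The group $\SO_3$ acts on it
freely and isometrically, rotating the three Sasakian structures by its standard
representation \cite{bgm}. The cone $C$ over $X$ is hyperk\"ahler, and it is not
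flat since $X$ is not a sphere. By Gallot's theorem \cite{ga}, the cone over a
complete manifold is flat or irreducible. So $C$ has holonomy $\Sp_m$, by the
Berger--Simons theorem. The holonomy group of $C/\Gb$ normalizes $\Sp_m$ and
acts on the span of the three K\"ahler forms through $\Gb$. It is therefore
$\Sp_m\cdot\Gamma$.

{\bf 1. The row $\Sp_m\times\ZM_d$.} In \cite{ms} this row requires that the odd
number $d$ divide $m+1$. For even $m$ this loses nothing, since
$\Sp_m\times\ZM_d=\Sp_m\cdot\ZM_{2d}$ also appears in the next row. For odd $m$
the correct condition is $d\le m$. For instance, $m=3$ and $\Gb=\ZM_3$ give a
12--manifold with holonomy $\Sp_3\times\ZM_3$, a group missing from the table in
\cite{ms}. This manifold has two independent parallel spinors, as one also sees
from the inclusion $\Sp_3\times\ZM_3\subset\SU_6$.

The divisibility condition is necessary when $M$ is compact. In that case
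$\ZM_d$ acts freely and holomorphically on a compact cover with holonomy
$\Sp_m$, whose holomorphic Euler characteristic is $m+1$.

{\bf 2. The row $\Sp_m\cdot\Gamma$.} In \cite{ms} the binary tetrahedral,
octahedral and icosahedral groups are listed for all even $m$, and the reader is
referred to \cite{wa2} for $N$. The condition $N>0$ has to be added, as was no
doubt intended, and Table 1 makes it explicit. For instance, $m=2$ and $\Gb=I$
give an 8--manifold on which no spin structure carries a non--zero parallel
spinor, since $I$ preserves no line in $V\simeq\CM^3$.

In all other respects the two tables list the same holonomy groups.

{\bf 3. Four spin structures.} Take $m=4$, and let $\Gb\simeq\ZM_2\times\ZM_2$ be
the diagonal subgroup of $\SO_3$. Then $V$ is the space of harmonic quadratic
forms on $\RM^3$, and $\Gb$ acts on $x^2-y^2$, $xy$, $yz$, $zx$ by its four
distinct characters. By Theorem \ref{main}, the 16--manifold $C/\Gb$ has exactly
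four spin structures carrying non--zero parallel spinors.

\end{document}
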